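\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\cat}{\mathrm{Cat}_{(\infty,1)}}
\newcommand{\bicat}{\mathrm{Cat}_{(\infty,2)}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Cell}{\mathrm{Cell}}
\newcommand{\Ar}{\mathrm{Ar}^{\mathrm{opl}}}
\newcommand{\Tw}{\mathrm{Tw}^{l}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Adj}{\mathrm{Adj}}
\newcommand{\Funopl}{\mathrm{Fun}^{\mathrm{opl}}}
\newcommand{\Opd}{\mathrm{Op}_{\infty/\mathcal{O}^{\otimes}}}
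\newcommand{\Monlax}{\mathsf{Mon}^{\mathrm{lax}}_{\mathcal{O}}(\cat)}
\newcommand{\gray}{\otimes_{\mathrm{Gray}}}

\begin{document}

\title{Counits, twisted arrows, and duoidal $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Torii proved that the endomorphisms of a map $\cO$-monoidale in an
$\cO$-monoidal $(\infty,2)$-category form a coCartesian
$(\Delta^{\op},\cO)$-duoidal $\infty$-category, whose $\cO$-monoidal
structure is a convolution product. In this paper we give a short proof of
both theorems. We regard the counit of an adjunction as a morphism of the
twisted arrow $\infty$-category. Composition of oplax squares with such
morphisms is a functor which takes mates, and the two theorems follow from
one pullback square.
\end{abstract}

\maketitle

\section{Introduction}

A duoidal category has two monoidal products and an interchange morphism
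between them, which need not be invertible. Aguiar and Mahajan \cite{AM}
studied such categories as $2$-monoidal categories, and the present name is
due to Street \cite{Street}. Monoidal bicategories supply a basic family of
examples (see \cite{Street} and \cite[\S3]{BL}). Let $A$ be a map monoidale,
that is, a pseudomonoid whose multiplication $m$ and unit have right
adjoints. Two endomorphisms $f,g$ of $A$ can be composed, and they also have
a convolution product $m(f\otimes g)m^R$. These products make the
endomorphism category of $A$ duoidal.

Torii defined duoidal $\infty$-categories in \cite{Torii1,Torii2} and
extended this example to higher categories in \cite{Torii3}. Let
$\cO^{\otimes}$ be an $\infty$-operad over a perfect operator category, and
let $\cZ$ be an $\cO$-monoidal $(\infty,2)$-category. A map $\cO$-monoidale
$A$ in $\cZ$ is an $\cO$-algebra whose structure morphisms are left
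adjoints. Their right adjoints form an $\cO$-comonoidale $A^*$. We give a new
proof of the two main theorems of \cite{Torii3}, in the same generality and
for the same constructions.

\begin{theorem}[{\cite[Theorem~1.1]{Torii3}; see
Theorem~\ref{thm:duoidal}}]\label{thm:first}
For every map $\cO$-monoidale $A$ in $\cZ$, composition of endomorphisms is
part of a coCartesian $(\Delta^{\op},\cO)$-duoidal structure on $\cZ(A,A)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2]{Torii3}; see
Theorems~\ref{thm:convolution} and \ref{thm:duoidal}}]\label{thm:second}
As an $\cO$-monoidal $\infty$-category, this duoidal $\infty$-category is
equivalent to $\cZ(A^*,A)$ with its convolution product.
\end{theorem}

The two sides of Theorem~\ref{thm:second} are built from different
$\infty$-categories of $1$-morphisms in an $(\infty,2)$-category $\cX$. The
duoidal structure uses the oplax arrow $\infty$-category $\Ar(\cX)$, where a
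morphism $f\to f'$ is a $2$-morphism $bf\Rightarrow f'l$. Convolution uses
the twisted arrow $\infty$-category $\Tw(\cX)$, where it is a $2$-morphism
$bfr\Rightarrow f'$. If $l$ is left adjoint to $r$, the two kinds of
$2$-morphisms correspond to each other as mates \cite{KS}. The difficulty is
to turn this correspondence into a functor, naturally in $\cX$. In
\cite[\S\S8, 9, 11]{Torii3} this is done with a perfect pairing cut out of a
new $\infty$-category of twisted squares, whose construction requires a
combinatorial analysis of scaled simplicial sets. Another perfect pairing,
which relies on the uniqueness theorem for adjunction data in \cite{RV}, is
used there to define $A^*$.

Our proof has three steps.
\begin{enumerate}
\item Morphisms of $\Tw(\cX)$ are spans in $\Ar(\cX)$. Hence twisted arrows
can be composed with oplax arrows. This gives a functor $\mu$ whose
construction does not involve adjunctions.
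\item A counit $lr\Rightarrow\id$ is a morphism between identities in
$\Tw(\cX)$. Since counits are final objects of comma $\infty$-categories,
the subcategory they form is equivalent both to the $\infty$-category of
left adjoints and to the opposite of that of right adjoints. This gives $A^*$.
\item Composing with a counit is taking the mate. So the restriction of
$\mu$ to counits is the required functor.
\end{enumerate}
Both theorems then follow by base change. The argument uses neither twisted
squares nor the two pairings. It also needs no separate construction of
coCartesian morphisms for the duoidal structure, since convolution provides
them.

The span description in the first step is due to Haugseng, Hebestreit,
Linskens and Nuiten \cite[\S7]{HHLN2}. We include a proof because we need
its naturality and its effect on morphisms. The universal property of a
counit is classical. What we add is the combination of the three steps. The
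definitions are those of \cite{Torii3}, as are the arguments for
Lemma~\ref{lem:conv} and for the Segal condition in
Theorem~\ref{thm:duoidal}, but no result of that paper is assumed. We quote
the basic descriptions of $\Ar(\cX)$ and $\Tw(\cX)$, which underlie the
statements of the theorems, the existence of $\infty$-categories of spans,
and standard facts on fibrations and $\infty$-operads. None of these inputs
concerns adjoint morphisms in an $(\infty,2)$-category.

Coherent forms of the mate correspondence for lax transformations are proved
in \cite{HHLN1,AGH}, and Perutka \cite{Perutka} constructs an operad
structure on the mapping object between two algebras in a monoidal
$(\infty,n)$-category. We do not use these results.

The paper has two parts. Part~\ref{part:one} concerns a single
$(\infty,2)$-category. We recall oplax and twisted arrows in
\S\ref{sec:arrows}, construct $\mu$ in \S\ref{sec:composition}, and treat
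counits and mates in \S\ref{sec:counits}. In Part~\ref{part:two} we recall
the monoidal notions (\S\ref{sec:duoidal}) and deduce the two theorems
(\S\ref{sec:convolution}). The span description is proved in
\S\ref{sec:spans}.

\begin{notation}
Limits, fibers and subcategories are understood in the homotopy invariant
sense. We identify an $\infty$-category $\mathcal{C}$ with the complete Segal
space $\Map([\bullet],\mathcal{C})$. We write $\cat$ and $\bicat$ for the
$\infty$-categories of small $(\infty,1)$- and $(\infty,2)$-categories. A
construction is called natural if it is a natural transformation of functors
on $\bicat$.

For $\cX\in\bicat$, we write $u_1\cX$ for the underlying $\infty$-category,
$\cX(x,y)$ for a mapping $\infty$-category, and
$\Cell(f,g)=\Map_{\cX(x,y)}(f,g)$ for a space of $2$-morphisms. Horizontal
composition is denoted by juxtaposition and vertical composition by a dot.
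Adjunctions and their counits are those of the homotopy $2$-category. We let
$\cX^L$ and $\cX^R$ be the locally full sub $(\infty,2)$-categories whose
$1$-morphisms are the left and the right adjoints, respectively.
\end{notation}

\part{Adjoint morphisms and twisted arrow $\infty$-categories}
\label{part:one}

In this part $\cX$ is an arbitrary $(\infty,2)$-category. Our goal is the
natural pullback square of Theorem~\ref{thm:mate}.

\section{Oplax arrows and twisted arrows}\label{sec:arrows}

In this section we state the known facts about $\Ar(\cX)$ and $\Tw(\cX)$
that we use.

The Gray tensor product of $(\infty,2)$-categories preserves colimits in each
variable \cite{GHL}, and $[n]\gray[m]$ is the classical strict Gray tensor
product \cite[\S5]{HHLN1}. The $\infty$-category $\Funopl([n],\cX)$ is
defined by
\[ \Map([m],\Funopl([n],\cX))=\Map_{\bicat}([n]\gray[m],\cX). \]
Its value for $n=0$ is $u_1\cX$, and its value for $n=1$ is $\Ar(\cX)$. Since
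$[n]$ is the colimit of its spine, $\Funopl([\bullet],\cX)$ is a category
object in $\cat$, that is, it satisfies the Segal condition. Thus we have
natural source, target and composition functors
\[ s,t\colon \Ar(\cX)\to u_1\cX,\qquad
   c\colon \Ar(\cX)\times_{u_1\cX}\Ar(\cX)\to\Ar(\cX). \]
They are described as follows (see also \cite[\S7]{HHLN2}).
\begin{enumerate}
\item[(A1)] The space of objects of $\Ar(\cX)$ is the space of $1$-morphisms
of $\cX$. For $f\colon x\to y$ and $f'\colon x'\to y'$, the fiber of
$\Map_{\Ar(\cX)}(f,f')$ over $a\colon x\to x'$ and $b\colon y\to y'$ is
$\Cell(bf,f'a)$. We write morphisms as triples $(a,b,\alpha)$. The
equivalences are the triples with invertible entries.
\item[(A2)] Composition in $\Ar(\cX)$ pastes such squares side by side. The
functor $c$ sends $(p,f)$ to $fp$ and pastes squares one above the other.
\end{enumerate}

Next, let $T^n=[n]^{\op}\star_{\mathrm{opl}}[n]$ be the following strict
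$2$-category. It consists of two full subcategories
\[ [n]^{\op}=\{\bar0\leftarrow\cdots\leftarrow\bar n\},\qquad
   [n]=\{0\to\cdots\to n\}, \]
with no morphisms from the second to the first, and with
\[ T^n(\bar j,i)=\{0<1<\cdots<\min(i,j)\}. \]
The element $m$ stands for the path $\bar j\to\bar m\to m\to i$, and
whiskering sends $m$ to $m$. These $2$-categories form a cosimplicial object.
We use the following results of Abell\'an Garc\'ia and Stern \cite{AS}, in
the form given in \cite[\S7]{HHLN2}. They are stated there for the Cartesian
variant, and ours follow by reversing $2$-morphisms and taking opposites.
\begin{enumerate}
\item[(T1)] The simplicial space
$\Tw(\cX)_{\bullet}=\Map_{\bicat}(T^{\bullet},\cX)$ is a complete Segal
space. Its objects are the $1$-morphisms of $\cX$. Restriction to $[n]^{\op}$
and $[n]$ gives
\[ (s,t)\colon\Tw(\cX)\to (u_1\cX)^{\op}\times u_1\cX. \]
The fiber of $\Map_{\Tw(\cX)}(f,f')$ over $g\colon x'\to x$ and
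$h\colon y\to y'$ is $\Cell(hfg,f')$. We write morphisms as triples
$(g,h,\alpha)$. They compose by pasting.
\item[(T2)] The functor $(s,t)$ is a coCartesian fibration, and
$(g,h,\alpha)$ is coCartesian exactly when $\alpha$ is invertible.
\end{enumerate}

\section{Composition of twisted arrows with oplax arrows}
\label{sec:composition}

In this section we describe $\Tw(\cX)$ in terms of $\Ar(\cX)$, and use the
functor $c$ to compose the two kinds of arrows.

Let $P_n$ be the poset of pairs $(i,j)$ with $0\le i\le j\le n$, where
$(i,j)\le(i',j')$ if $i\le i'$ and $j'\le j$. The projections
\[ \pi_1\colon P_n\to[n],\qquad \pi_2\colon P_n\to[n]^{\op} \]
are maps of cosimplicial posets. They have fully faithful left adjoints
$i\mapsto(i,n)$ and $j\mapsto(0,j)$. Hence $\pi_1$ is the localization at the
morphisms that fix $i$, and $\pi_2$ is the localization at those that fix $j$.

\begin{definition}
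A functor $F\colon P_n\to\Ar(\cX)$ is \emph{admissible} if it sends
\begin{enumerate}
\item each morphism that fixes $j$ to a triple $(a,b,\alpha)$ with $a$
invertible, and
\item each morphism that fixes $i$ to a triple $(a,b,\alpha)$ with $b$ and
$\alpha$ invertible.
\end{enumerate}
Admissible functors form a simplicial subspace $\Sp(\cX)_{\bullet}$ of
$\Map(P_{\bullet},\Ar(\cX))$.
\end{definition}

If $F$ is admissible, then $sF$ factors uniquely through $\pi_2$ and $tF$
factors uniquely through $\pi_1$. This defines a natural map
\[ (s,t)\colon\Sp(\cX)_{\bullet}\to
   \Map([\bullet],(u_1\cX)^{\op}\times u_1\cX). \]

\begin{proposition}[{cf.~\cite[\S7]{HHLN2}}]\label{prop:spans}
There is a natural equivalence $\Tw(\cX)_{\bullet}\simeq\Sp(\cX)_{\bullet}$
compatible with $(s,t)$. It is the identity on objects, and it sends a
morphism $(g,h,\alpha)\colon f\to f'$ to the span
\[ f\xleftarrow{\ (g,\id,\id)\ }fg\xrightarrow{\ (\id,h,\alpha)\ }f'. \]
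\end{proposition}

The proof is given in \S\ref{sec:spans}. In the next statement the fiber
product is formed with $t$ on the first factor and $s$ on the second.

\begin{proposition}\label{prop:mu}
There is a natural functor
\[ \mu\colon\Tw(\cX)\times_{u_1\cX}\Ar(\cX)\longrightarrow\Tw(\cX) \]
with natural equivalences $s\mu\simeq s\,\mathrm{pr}_1$ and
$t\mu\simeq t\,\mathrm{pr}_2$. It sends an object $(p,f)$ to $fp$. On mapping
spaces it sends $(g,h,\beta)\colon p\to p'$ and $(h,b,\alpha)\colon f\to f'$ to
\begin{equation}\label{eq:mu}
 (g,\ b,\ f'\beta\cdot\alpha pg)\colon fp\longrightarrow f'p'.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:spans}, an $n$-simplex of the source consists of an
admissible functor $F\colon P_n\to\Ar(\cX)$, a functor
$G\colon[n]\to\Ar(\cX)$, and an equivalence $tF\simeq sG\pi_1$. We let
$\mu(F,G)$ be the composite
\[ P_n\xrightarrow{\ (F,\,G\pi_1)\ }\Ar(\cX)\times_{u_1\cX}\Ar(\cX)
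   \xrightarrow{\ c\ }\Ar(\cX). \]
Its source is $sF$ and its target is $tG\pi_1$. It satisfies the first
admissibility condition because $F$ does. It satisfies the second because $F$
does and $G\pi_1$ sends morphisms that fix $i$ to identities. The
construction is simplicial because $\pi_1$ is cosimplicial, and it is natural
because $c$ is.

For $n=1$, the functors $F$ and $G\pi_1$ are the spans $p\leftarrow pg\to p'$
and $f= f\to f'$. So $\mu(F,G)$ is the span $fp\leftarrow fpg\to f'p'$ whose
left leg is $(g,\id,\id)$ and whose right leg is obtained by pasting
$(\id,h,\beta)$ and $(h,b,\alpha)$. By (A2) its $2$-morphism is
\[ bfpg\overset{\alpha pg}{\Longrightarrow}f'hpg
   \overset{f'\beta}{\Longrightarrow}f'p'. \qedhere \]
\end{proof}

\section{Counits and mates}\label{sec:counits}

In this section we obtain from $\Tw(\cX)$ the duality between left and right
adjoints, and from $\mu$ the mate correspondence.

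Let $l\colon x\to x'$ be left adjoint to $r\colon x'\to x$, with counit
$\epsilon\colon lr\Rightarrow\id_{x'}$. Applying $\cX(z,-)$ and $\cX(-,z)$
gives adjunctions of $\infty$-categories $l\circ(-)\dashv r\circ(-)$ and
$(-)\circ r\dashv(-)\circ l$. Hence, whenever the composites are defined, we
have equivalences
\begin{align}
 \Cell(u,rv)&\xrightarrow{\ \simeq\ }\Cell(lu,v),&
   \alpha&\mapsto \epsilon v\cdot l\alpha,\label{eq:post}\\
 \Cell(u,vl)&\xrightarrow{\ \simeq\ }\Cell(ur,v),&
   \alpha&\mapsto v\epsilon\cdot\alpha r.\label{eq:pre}
\end{align}

By (T1), a morphism $\id_x\to\id_{x'}$ in $\Tw(\cX)$ is a triple
$(r,l,\epsilon)$ with $\epsilon\colon lr\Rightarrow\id_{x'}$. We call it a
\emph{counit} if $\epsilon$ is the counit of an adjunction $l\dashv r$. Every
equivalence $\id_x\to\id_{x'}$ is a counit. The composite of two counits is
$(rr',l'l,\epsilon'\cdot l'\epsilon r')$, which is the counit of the composite
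adjunction. So the following definition makes sense.

\begin{definition}
We let $\Adj(\cX)$ be the subcategory of $\Tw(\cX)$ whose objects and
morphisms are, up to equivalence, the identity $1$-morphisms and the counits.
\end{definition}

Functors of $(\infty,2)$-categories preserve counits, so $\Adj$ is a
subfunctor of $\Tw$.

\begin{lemma}\label{lem:adj}
The functors $t$ and $s$ restrict to natural equivalences
\[ u_1\cX^L\xleftarrow{\ t\ }\Adj(\cX)\xrightarrow{\ s\ }(u_1\cX^R)^{\op}. \]
\end{lemma}

\begin{proof}
Both functors are essentially surjective. Let $l\colon x\to x'$ be a left
adjoint. The fiber of $\Map_{\Tw(\cX)}(\id_x,\id_{x'})$ over $l$ is the space
of pairs $(r,\epsilon\colon lr\Rightarrow\id_{x'})$. This is the space of
objects of the comma $\infty$-category
\[ \cX(x',x)\times_{\cX(x',x')}\cX(x',x')_{/\id_{x'}} \]
of the functor $l\circ(-)$. If $\epsilon$ is a counit, then \eqref{eq:post}
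with $v=\id_{x'}$ says that $(r,\epsilon)$ is a final object. Thus the counits
form a nonempty union of components of the space of final objects, which is
contractible. Therefore $t$ is fully faithful. For $s$, fix a right adjoint
$r$ and apply the same argument to the functor $(-)\circ r$, using
\eqref{eq:pre}.
\end{proof}

We define the natural equivalence
\[ D=s\circ t^{-1}\colon u_1\cX^L\xrightarrow{\ \simeq\ }(u_1\cX^R)^{\op}. \]
It fixes objects and sends a left adjoint to its right adjoint. We use the
same letter for its composite with the inclusion into $(u_1\cX)^{\op}$. We let
$\Ar_{sL}(\cX)$ be the pullback of $s\colon\Ar(\cX)\to u_1\cX$ to $u_1\cX^L$.

\begin{theorem}\label{thm:mate}
There is a natural pullback square of $\infty$-categories
\[ \xymatrix@C=3.5em{
 \Ar_{sL}(\cX)\ar[r]\ar[d]_{(s,t)} & \Tw(\cX)\ar[d]^{(s,t)}\\
 u_1\cX^L\times u_1\cX\ar[r]^-{D\times\id} & (u_1\cX)^{\op}\times u_1\cX.
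}\]
The top functor fixes objects and sends each square to its mate.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:adj} we may replace $u_1\cX^L$ by $\Adj(\cX)$.
Proposition~\ref{prop:mu} then gives a natural commutative square
\[ \xymatrix@C=3.5em{
 \Adj(\cX)\times_{u_1\cX}\Ar(\cX)\ar[r]^-{\mu}\ar[d]_{\id\times t}
   & \Tw(\cX)\ar[d]^{(s,t)}\\
 \Adj(\cX)\times u_1\cX\ar[r]^-{s\times\id} & (u_1\cX)^{\op}\times u_1\cX.
}\]
It suffices to show that it is a pullback on spaces of objects and on mapping
spaces. In both cases we compare the fibers of the vertical maps.

Over an object $(\id_x,y)$, the map on fibers is the equivalence
$f\mapsto f\,\id_x$ of the space of $1$-morphisms $x\to y$.

Now take $f\colon x\to y$ and $f'\colon x'\to y'$. Over a counit
$(r,l,\epsilon)\colon\id_x\to\id_{x'}$ and a morphism $b\colon y\to y'$,
formula \eqref{eq:mu} identifies the map on fibers with
\[ \Cell(bf,f'l)\longrightarrow\Cell(bfr,f'),\qquad
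   \alpha\mapsto f'\epsilon\cdot\alpha r. \]
This is the equivalence \eqref{eq:pre} with $u=bf$ and $v=f'$.
\end{proof}

Finally, we check that $D$ is the duality used in \cite{Torii3}. This is
needed only to match the two definitions of $A^*$. Restrict $\Ar(\cX)$ to
$u_1\cX^L\times u_1\cX^R$, and let $\mathcal{E}$ be the full subcategory of the
restriction spanned by the right adjoint $1$-morphisms. Let
$\mathrm{Pair}(\cX)$ be the wide subcategory of $\mathcal{E}$ formed by the
morphisms that are coCartesian over $u_1\cX^L\times u_1\cX^R$. The duality of
\cite[\S4]{Torii3} is the one associated to this pairing.

\begin{corollary}\label{cor:pairing}
The functor $\mathrm{Pair}(\cX)\to u_1\cX^L\times u_1\cX^R$ is naturally
equivalent to the pullback along $D\times\id$ of the twisted arrow pairing of
the $\infty$-category $u_1\cX^R$. Hence it is a perfect pairing, and its
duality functor is naturally equivalent to $D$.
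\end{corollary}

\begin{proof}
Theorem~\ref{thm:mate} identifies $\mathcal{E}$ with the pullback of the
subcategory $\Tw(\cX^R)$ of $\Tw(\cX)$ along $D\times\id$. By (T2), the
coCartesian morphisms of $\Tw(\cX^R)$ are those with invertible
$2$-morphism. They form the usual twisted arrow $\infty$-category
$\Tw(u_1\cX^R)$.
\end{proof}

\part{Convolution product and duoidal structure}\label{part:two}

In this part we apply Theorem~\ref{thm:mate} to a monoidal
$(\infty,2)$-category. We fix an $\infty$-operad $\cO^{\otimes}$ over a
perfect operator category in the sense of \cite{Barwick2}.

\section{Duoidal $\infty$-categories and map monoidales}\label{sec:duoidal}

In this section we recall the notions that occur in
Theorems~\ref{thm:first} and \ref{thm:second}.

Let $\Opd$ be the $\infty$-category of $\infty$-operads over $\cO^{\otimes}$.
Its finite limits are computed in $\infty$-categories over $\cO^{\otimes}$.
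An object is an $\cO$-monoidal $\infty$-category if its structure map is a
coCartesian fibration. These objects span a full subcategory $\Monlax$, which
is closed under finite products. They are the unstraightenings of the
$\cO$-monoids in $\cat$, that is, of the functors $\cO^{\otimes}\to\cat$
satisfying the Segal condition.

\begin{definition}[\cite{Torii1,Torii2}]
A \emph{coCartesian $(\Delta^{\op},\cO)$-duoidal $\infty$-category} is a
simplicial object $M_{\bullet}$ of $\Monlax$ whose Segal maps
$M_n\to(M_1)^n$ are equivalences for all $n\ge0$. Its $\cO$-monoidal
structure is $M_1$.
\end{definition}

Unstraightening over $\Delta^{\op}$ gives the form of the definition stated
in \cite[\S2]{Torii3}, as a functor to $\Delta^{\op}\times\cO^{\otimes}$.

Let $\cZ$ be an $\cO$-monoidal $(\infty,2)$-category, that is, an
$\cO$-monoid $\cZ\colon\cO^{\otimes}\to\bicat$. If $\Phi\colon\bicat\to\cat$
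preserves finite products, then $\Phi\circ\cZ$ is an $\cO$-monoid. We write
$\Phi(\cZ)^{\otimes}\in\Opd$ for its unstraightening. Unstraightening
preserves limits, so the functor $\Phi\mapsto\Phi(\cZ)^{\otimes}$ preserves
finite limits. It sends natural transformations to strong $\cO$-monoidal
functors.

This applies to $u_1$, $\Funopl([n],-)$ and $\Tw$, which preserve all limits.
It also applies to $u_1(-)^L$ and $u_1(-)^R$, since a $1$-morphism of a
product is a left or right adjoint exactly when its components are. It
therefore applies to opposites and finite limits of these functors.

\begin{definition}
An \emph{$\cO$-monoidale} in $\cZ$ is a morphism
$\cO^{\otimes}\to(u_1\cZ)^{\otimes}$ in $\Opd$, and an
\emph{$\cO$-comonoidale} is a morphism
$\cO^{\otimes}\to((u_1\cZ)^{\op})^{\otimes}$. A \emph{map $\cO$-monoidale} is
an $\cO$-monoidale $A$ which factors through $(u_1\cZ^L)^{\otimes}$. Its
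\emph{dual} $A^*$ is the $\cO$-comonoidale
\[ \cO^{\otimes}\xrightarrow{\ A\ }(u_1\cZ^L)^{\otimes}
   \xrightarrow{\ D^{\otimes}\ }((u_1\cZ^R)^{\op})^{\otimes}
   \subset((u_1\cZ)^{\op})^{\otimes}. \]
\end{definition}

By Corollary~\ref{cor:pairing}, this is the comonoidale $A^*$ of
\cite[\S5]{Torii3}.

\section{Convolution product and endomorphisms of map monoidales}
\label{sec:convolution}

In this section we prove Theorems~\ref{thm:first} and \ref{thm:second}. All
products and pullbacks are formed in $\Opd$.

\begin{definition}
Let $A$ and $B$ be $\cO$-monoidales and let $C$ be an $\cO$-comonoidale in
$\cZ$. We define $\cZ(A,B)^{\boxtimes}$ and the \emph{convolution product}
$\cZ(C,B)^{\otimes}_{\mathrm{conv}}$ by the pullback squares
\[ \xymatrix@C=2em{
 \cZ(A,B)^{\boxtimes}\ar[r]\ar[d] & \Ar(\cZ)^{\otimes}\ar[d]\\
 \cO^{\otimes}\ar[r]^-{(A,B)} & (u_1\cZ\times u_1\cZ)^{\otimes},
}\quad
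\xymatrix@C=2em{
 \cZ(C,B)^{\otimes}_{\mathrm{conv}}\ar[r]\ar[d]
   & \Tw(\cZ)^{\otimes}\ar[d]^{q}\\
 \cO^{\otimes}\ar[r]^-{(C,B)} & ((u_1\cZ)^{\op}\times u_1\cZ)^{\otimes},
}\]
in which the right vertical maps are induced by $(s,t)$.
\end{definition}

\begin{lemma}\label{lem:conv}
The $\infty$-operad $\cZ(C,B)^{\otimes}_{\mathrm{conv}}$ is an
$\cO$-monoidal $\infty$-category.
\end{lemma}

\begin{proof}
It suffices to show that $q$ is a coCartesian fibration. It is a map of
coCartesian fibrations over $\cO^{\otimes}$ which preserves coCartesian
morphisms. By (T2), its fiber $q_a$ over each $a\in\cO^{\otimes}$ is a
coCartesian fibration. By the dual of \cite[Proposition~2.4.2.11]{HTT}, $q$ is
a locally coCartesian fibration. Its locally coCartesian morphisms are those
that factor as a coCartesian lift of some $\phi\colon a\to a'$ followed by a
$q_{a'}$-coCartesian morphism.

Transport along $\phi$ is $\Tw$ applied to the functor
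$\cZ(\phi)$. This functor preserves invertible $2$-morphisms, so by (T2)
transport sends $q_a$-coCartesian morphisms to $q_{a'}$-coCartesian ones.
Hence locally $q$-coCartesian morphisms are closed under composition, and $q$
is a coCartesian fibration by the dual of \cite[Proposition~2.4.2.8]{HTT}.
\end{proof}

\begin{theorem}\label{thm:convolution}
Let $A$ be a map $\cO$-monoidale and let $B$ be any $\cO$-monoidale in $\cZ$.
Then $\cZ(A,B)^{\boxtimes}$ is an $\cO$-monoidal $\infty$-category, and there
is an equivalence of $\cO$-monoidal $\infty$-categories
\[ \cZ(A,B)^{\boxtimes}\simeq\cZ(A^*,B)^{\otimes}_{\mathrm{conv}}. \]
\end{theorem}

\begin{proof}
Consider the diagram
\[ \xymatrix@C=3em{
 \cZ(A,B)^{\boxtimes}\ar[r]\ar[d] & \Ar_{sL}(\cZ)^{\otimes}\ar[r]\ar[d]
   & \Tw(\cZ)^{\otimes}\ar[d]^{q}\\
 \cO^{\otimes}\ar[r]^-{(A,B)}
   & (u_1\cZ^L\times u_1\cZ)^{\otimes}\ar[r]^-{(D\times\id)^{\otimes}}
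   & ((u_1\cZ)^{\op}\times u_1\cZ)^{\otimes}.
}\]
The left square is a pullback because $A$ factors through
$(u_1\cZ^L)^{\otimes}$. The right square is obtained by applying
$\Phi\mapsto\Phi(\cZ)^{\otimes}$ to the natural pullback square of
Theorem~\ref{thm:mate}, so it is a pullback too. The bottom composite is
$(A^*,B)$. This gives the equivalence in $\Opd$. By Lemma~\ref{lem:conv} both
sides are $\cO$-monoidal, and an equivalence over $\cO^{\otimes}$ preserves
coCartesian morphisms.
\end{proof}

We now define the simplicial object of \cite[\S6]{Torii3}. For $E\in\Opd$, let
$E^{\bullet+1}$ be the simplicial object $[n]\mapsto E^{n+1}$ whose structure
maps are projections and diagonals. Evaluation at the vertices of $[n]$ gives
the right vertical map in the pullback square
\begin{equation}\label{eq:simplicial}
\vcenter{\xymatrix@C=3.5em{
 \cZ(A,A)^{\otimes}_{\bullet}\ar[r]\ar[d]
   & \Funopl([\bullet],\cZ)^{\otimes}\ar[d]\\
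 (\cO^{\otimes})^{\bullet+1}\ar[r]^-{A^{\bullet+1}}
   & ((u_1\cZ)^{\otimes})^{\bullet+1}.
}}
\end{equation}
Its term of degree $1$ is $\cZ(A,A)^{\boxtimes}$.

\begin{theorem}\label{thm:duoidal}
If $A$ is a map $\cO$-monoidale in $\cZ$, then $\cZ(A,A)^{\otimes}_{\bullet}$
is a coCartesian $(\Delta^{\op},\cO)$-duoidal $\infty$-category. Its
$\Delta^{\op}$-monoidal product is composition of endomorphisms, and its
$\cO$-monoidal structure is equivalent to
$\cZ(A^*,A)^{\otimes}_{\mathrm{conv}}$.
\end{theorem}

\begin{proof}
The other three corners of \eqref{eq:simplicial} are category objects of
$\Opd$. Hence so is $\cZ(A,A)^{\otimes}_{\bullet}$. In degree $0$ the right
vertical map is an equivalence, so $\cZ(A,A)^{\otimes}_0$ is the final object
$\cO^{\otimes}$. The Segal condition therefore reads
\[ \cZ(A,A)^{\otimes}_n\simeq(\cZ(A,A)^{\boxtimes})^n. \]
By Theorem~\ref{thm:convolution}, $\cZ(A,A)^{\boxtimes}$ is $\cO$-monoidal and
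equivalent to $\cZ(A^*,A)^{\otimes}_{\mathrm{conv}}$. So every term lies in
the full subcategory $\Monlax$ of $\Opd$, and we have a duoidal
$\infty$-category. Its $\Delta^{\op}$-monoidal product is induced by $c$,
which composes $1$-morphisms by (A2).
\end{proof}

\section{Proof of Proposition~\ref{prop:spans}}\label{sec:spans}

In this section we compare $\Tw(\cX)_{\bullet}$ with $\Sp(\cX)_{\bullet}$. We
use the following fact on $\infty$-categories of spans, due to Barwick
\cite{Barwick1}. See \cite[\S3]{BGN} for this special case, and
\cite[\S2]{HHLN2} for the formulation with Segal spaces.
\begin{enumerate}
\item[(S)] Let $\rho\colon E\to S$ be a Cartesian fibration of
$\infty$-categories. Consider the functors $P_n\to E$ which send the morphisms
that fix $i$ to $\rho$-Cartesian morphisms, and the morphisms that fix $j$ to
morphisms inverted by $\rho$. The spaces of these functors form a complete
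Segal space.
\end{enumerate}
The references also require the squares spanned by the two kinds of morphisms
to be pullbacks. This is automatic here: such a square has two parallel
Cartesian edges and lies over a square with two parallel equivalences.

\begin{proof}[Proof of Proposition~\ref{prop:spans}]
First, we show that $\Sp(\cX)_{\bullet}$ is a Segal space. Take
$a\colon x\to x'$ and $f'\colon x'\to y'$. For any object $e$ of $\Ar(\cX)$,
composition with $(a,\id,\id)\colon f'a\to f'$ maps the fiber of $\Map(e,f'a)$
over $(a_0,b_0)$ to the fiber of $\Map(e,f')$ over $(aa_0,b_0)$. By (A1) and
(A2) this map is the identity of $\Cell(b_0e,f'aa_0)$. So $(a,\id,\id)$ is
$s$-Cartesian, and $s\colon\Ar(\cX)\to u_1\cX$ is a Cartesian fibration. Since
\[ (a,b,\alpha)\simeq(a,\id,\id)\circ(\id,b,\alpha), \]
a morphism $(a,b,\alpha)$ is $s$-Cartesian exactly when $b$ and $\alpha$ are
invertible. Thus the admissible functors are those of (S) for $\rho=s$.

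Next, we construct the comparison map. Let $Q_n$ be the full subcategory of
$\Ar(T^n)$ spanned by the $1$-morphisms $m\colon\bar j\to i$. By (A1) it is
the poset
\[ Q_n=\{(j,m,i)\mid m\le\min(i,j)\}\subset[n]^{\op}\times[n]\times[n]. \]
The formula $(i,j)\mapsto(j,i,i)$ defines a map of cosimplicial posets
$P_{\bullet}\to Q_{\bullet}$. It therefore gives a cosimplicial functor
$k_{\bullet}\colon P_{\bullet}\to\Ar(T^{\bullet})$, with $sk_n=\pi_2$ and
$tk_n=\pi_1$. Each $k_n$ is admissible: fixing $j$ fixes the first coordinate,
and fixing $i$ fixes the other two. Hence
\[ \kappa_n\colon\Map_{\bicat}(T^n,\cX)\longrightarrow\Sp(\cX)_n,\qquad
   \sigma\mapsto\Ar(\sigma)\circ k_n \]
is a natural simplicial map compatible with $(s,t)$. It is the identity in
degree $0$. In degree $1$ it is given by the span in the statement, as one
sees by evaluating $k_1$ on $(0,0)\leftarrow(0,1)\to(1,1)$.

Finally, both sides are Segal spaces, so it remains to show that $\kappa_1$ is
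an equivalence. We compare the fibers over $(f,f',g,h)$. By (T1) the fiber of
$\Tw(\cX)_1$ is $\Cell(hfg,f')$. In an admissible span the left leg is an
$s$-Cartesian lift of $g$ with target $f$, so it is
$(g,\id,\id)\colon fg\to f$ up to contractible choice. The right leg is then a
morphism $fg\to f'$ over $(\id,h)$. By (A1) these form the space
$\Cell(hfg,f')$, and the formula for $\kappa_1$ shows that it induces the
identity of this space.
\end{proof}

\end{document}
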